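\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{On Finite Gaussian Mixtures: Upper and Lower Bounds on the Number of Modes and an Application to Kernel Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wang proved that an isotropic Gaussian mixture with \(n\) components has finitely many critical points. We improve both the upper and the lower bounds on their number.
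In every dimension there are at most \((180n)^n(9/5)^{n^2/2}\) critical points, whereas earlier bounds grow like \(2^{n^2/2}\). The gain comes from lowering the base \(2\) in Khovanskii's theorem on Pfaffian equations.
In the other direction, we construct isotropic mixtures with \(\Omega_d(n^d)\) modes in each fixed dimension \(d\), and with \(\exp(\Omega(\sqrt n\log n))\) modes in high dimension. In particular, the number of modes can already be quadratic in the plane. A matching upper bound remains open.

As an application, we exhibit Gaussian kernel density estimates of \(n\) data points with \(2^{\sqrt n-1}\) modes.
\end{abstract}

\section{Introduction}

Let \(\varphi_d\) be the standard normal density on \(\R^d\). An isotropic Gaussian mixture with \(n\) components is a function
\begin{equation}
\label{eq:mixture}
F(\theta)=\sum_{i=1}^{n}w_i\varphi_d(\theta-x_i),\qquad x_i\in\R^d,\quad w_i>0.
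\end{equation}
Up to a linear change of coordinates, this covers all mixtures with a common covariance matrix. If each component has its own covariance \(\Sigma_i\succ0\), the mixture is called heteroscedastic. We write \(\Crit(F)\) for the set of critical points of \(F\), and call a local maximum a mode.

Wang \cite{wang} proved that \(\Crit(F)\) is finite for every mixture \eqref{eq:mixture}. That proof gives no estimate, and the paper raises the quantitative problem.

\begin{question}
How fast can the numbers of critical points and modes of \eqref{eq:mixture} grow with \(n\) and \(d\)?
\end{question}

Our first result is a quantitative form of Wang's theorem. It improves the previous general upper bounds by a factor \(\exp(\Omega(n^2))\).

\begin{restatable}{theorem}{upperthm}
\label{thm:upper}
For all \(d,n\ge1\), every mixture of the form \eqref{eq:mixture} satisfies
\[
|\Crit(F)|\le(180n)^n\,(9/5)^{n^2/2}.
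\]
A heteroscedastic mixture with \(n\) components in \(\R^d\) has at most \((378nd^2)^n(9/5)^{n^2/2}\) critical points. Degenerate critical points are included in both counts.
\end{restatable}

Our second result limits how far such a bound can be lowered. Let \(\M(d,n)\) be the largest number of modes of an isotropic mixture in \(\R^d\) with at most \(n\) components. It is nondecreasing in both arguments.

\begin{restatable}{theorem}{lowerthm}
\label{thm:lower}
Let \(d,n\ge1\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\M(d,n)\ge\lfloor n/(5d^5)\rfloor^d\).
\item If \(n\ge36\), then \(\M(d,n)\ge n^{r/2}\), where \(r=\min\{\lfloor d/2\rfloor,\lfloor\sqrt n/3\rfloor\}\).
\end{enumerate}
\end{restatable}

The two theorems do not match. We expect that \(\M(d,n)=\Theta_d(n^d)\), and we prove only the lower half of this statement. The upper half would follow from an open problem in fewnomial theory; see Proposition~\ref{prop:fewnomial}.

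\subsection{Related Work}

On the line, \(\M(1,n)=n\) \cite{cw}. For three components, Okuno and Kabata \cite{okunokabata} proved \(\M(d,3)\le8\), and Okahara and Kobayashi \cite{okahara} showed that \(\M(d,3)=4\) for \(d\ge2\). Wang's finiteness theorem was extended to heteroscedastic mixtures by Am\'endola and Rodriguez \cite{ar} and by Okuno \cite{okuno}. We use these finiteness theorems to know that critical points are isolated.

For general \(n\), Am\'endola, Engstr\"om, and Haase \cite{aeh} bounded the number of nondegenerate critical points by \(2^{d+\binom n2}(5+3d)^n\). Nguyen \cite{nguyen} refined this and obtained the dimension-free bound \(2^{\binom{n-1}2+1}(2n)^{n-1}\) in the isotropic case. The quadratic exponent comes from Khovanskii's theorem \cite{khovanskii,lotz}. It is also present in the fewnomial bounds of Bihan and Sottile \cite{bs} and of M.~Wang and J.~Wang \cite{ww}, who improve the leading constant by removing excess factors from iterated Jacobians. In fixed dimension, all of these bounds have size \(2^{(1/2+o(1))n^2}\), while Theorem~\ref{thm:upper} gives \(O(2^{0.425n^2})\). Our improvement is asymptotic, and the earlier bounds are better for small \(n\). The related search for a polynomial bound in Maxwell's problem is discussed in \cite{bklnz}.

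For lower bounds, Edelsbrunner, Fasy, and Rote \cite{efr} found isotropic mixtures with superlinearly, but polynomially, many modes in a dimension that grows with \(n\). We know of no earlier superlinear lower bound on \(\M(d,n)\) for fixed \(d\), and of no superpolynomial one for unrestricted \(d\). Heteroscedastic mixtures with \(\binom nd+n\) modes were constructed in \cite{aeh} from components concentrated near hyperplanes. Theorem~\ref{thm:lower}(i) reaches the same order in \(n\) with identity covariances. A recent preprint of Pang \cite{pang}, which we have not been able to consult, concerns the growth of the number of modes with the dimension.

We count local maxima throughout. For the atoms of the nonparametric maximum likelihood estimator, which are global maxima of an associated mixture, Han, Shen, and Wu \cite{hsw} mention a deterministic bound \(O(n^d)\). That statement is not in the version of \cite{wang} available to us, and we do not use it.

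\subsection{Application}

A Gaussian kernel density estimate is, after rescaling by the bandwidth, a mixture \eqref{eq:mixture} with equal weights. Modal clustering assigns one cluster to each of its modes. The mixtures in Theorem~\ref{thm:lower} have very unequal weights, but superpolynomial growth occurs with equal weights as well.

\begin{restatable}{theorem}{kdethm}
\label{thm:kde}
Let \(n=4^h\) with \(h\ge1\) an integer, and let \(d=\sqrt n-1\). There are \(x_1,\ldots,x_n\in\R^d\) such that \(\frac1n\sum_{i}\varphi_d(\theta-x_i)\) has at least \(2^{\sqrt n-1}\) modes.
\end{restatable}

Sections~\ref{sec:upper}, \ref{sec:lower}, and \ref{sec:kde} prove the three theorems in order. Section~\ref{sec:discussion} examines the remaining gap.

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

\upperthm*

\paragraph{Outline of the proof.}
Khovanskii's method uses Rolle's theorem to trade transcendental equations, one at a time, for Jacobian determinants. Each trade doubles the total degree of the system, and this produces the factor \(2^{m^2/2}\) after \(m\) trades. We observe that successive Jacobians factor on the curves where they are used. One factor is an iterated derivative along a fixed vector field, so its degree grows only linearly. The other is a minor of the Jacobian matrix. When the zeros of the two factors are counted separately, the degree grows by at most \(9/5\) per trade on average.

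\subsection{Preliminaries on Pfaffian equations}

\begin{definition}[Pfaffian chain]
Real-analytic functions \(\psi_1,\ldots,\psi_m\) on \(\R^d\) form a Pfaffian chain of degree \(\alpha\ge1\) if
\[
\frac{\partial\psi_i}{\partial\theta_a}=P_{ia}(\theta,\psi_1,\ldots,\psi_i)
\]
for all \(i\) and \(a\), where the \(P_{ia}\) are polynomials of degree at most \(\alpha\).
\end{definition}

A solution of a square system is nondegenerate if the Jacobian matrix is invertible there. Put \(\lambda=9/5\). The main work of this section is the following theorem. In Khovanskii's original bound \cite{khovanskii}, the leading factor is \(2^{m(m-1)/2}\).

\begin{theorem}[Counting solutions of Pfaffian equations]
\label{thm:pfaff}
Let \(\psi=(\psi_1,\ldots,\psi_m)\), \(m\ge1\), be a Pfaffian chain of degree \(\alpha\) on \(\R^d\). Let \(f_1,\ldots,f_d\) be polynomials on \(\R^{d+m}\) with degrees bounded by positive integers \(D_1,\ldots,D_d\), and set \(\Delta=m\alpha+\sum_iD_i\). The system \(f_i(\theta,\psi(\theta))=0\), \(1\le i\le d\), has at most
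\[
D_1\cdots D_d\,\Delta\,(9\Delta)^m\,\lambda^{m^2/2}
\]
nondegenerate solutions in \(\R^d\).
\end{theorem}

Fix the chain. On \(\R^N\), where \(N=d+m\), use coordinates \(z=(\theta,y)\) and define
\[
\omega_i=dy_i-\sum_aP_{ia}(\theta,y_1,\ldots,y_i)\,d\theta_a,
\qquad
L_s=\{z:y_i=\psi_i(\theta)\text{ for }1\le i\le s\}.
\]
Then \(\R^N=L_0\supset\cdots\supset L_m\) are closed submanifolds. At points of \(L_i\) we have \(\omega_i=d(y_i-\psi_i)\), so the tangent space of \(L_s\) is the common kernel of \(\omega_1,\ldots,\omega_s\).

\begin{definition}[Systems and their types]
For \(0\le s\le m\), an \(s\)-system is a list \((f_1,\ldots,f_k;g)\) of \(k+1=N-s\) polynomials on \(\R^N\). Its solutions are their common zeros on \(L_s\). It has type \((\Pi,A,D)\) if \(\deg g\le D\) and there are positive integers \(D_i\ge\deg f_i\) with
\[
D\prod_{i=1}^kD_i\le\Pi,\qquad m\alpha+\sum_{i=1}^kD_i\le A.
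\]
We consider only integer triples with \(\max\{2,m\}\le D\le A\). Let \(\mathcal N_s(\Pi,A,D)\) be the supremum of the number of nondegenerate solutions over all \(s\)-systems of this type.
\end{definition}

B\'ezout's inequality gives \(\mathcal N_0(\Pi,A,D)\le\Pi\). For a given type and \(j\ge0\), put
\[
A_j=A+\sum_{i=0}^{j-1}(D+iA),\qquad \Pi_j=\Pi\prod_{i=1}^{j}(D+iA).
\]
Since \(A\le A_j\le A_{j+1}\), the triple \((\Pi_jA_j,A_{j+1},A_j)\) is again an allowed type.

\subsection{A Rolle inequality with several steps}

The next lemma builds on the Khovanskii--Rolle argument. The device of perturbing a function by a generic polynomial, so that its iterated derivatives along a vector field vanish transversally, is taken from Gabrielov's work on complex multiplicities \cite{gabrielov}.

\begin{lemma}
\label{lem:rolle}
For \(1\le s\le m\),
\[
\mathcal N_s(\Pi,A,D)\le\Pi_s+\frac52\sum_{j=0}^{s-1}\mathcal N_{s-j-1}(\Pi_jA_j,A_{j+1},A_j).
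\]
\end{lemma}

\begin{proof}
Let \(S\) be a finite set of nondegenerate solutions of an \(s\)-system \((f;g)\) of type \((\Pi,A,D)\), where \(f=(f_1,\ldots,f_k)\). We bound \(|S|\).

\paragraph{The vector field.}
Define a polynomial vector field \(\xi\) by its action on functions:
\[
\xi u=\det(\omega_1,\ldots,\omega_s,df_1,\ldots,df_k,du).
\]
Its coefficients have degree at most \(A\), and it is annihilated by \(\omega_1,\ldots,\omega_s\) and by each \(df_i\). Nondegeneracy means that \(\xi g\ne0\) on \(S\). We can therefore choose a linear function \(\ell\) such that \(\sigma=\xi\ell\) does not vanish on \(S\). Let \(U=\{\sigma\ne0\}\).

\paragraph{Perturbation.}
For \(b\in\R^k\) and a polynomial \(h\) of degree at most \(s\), set
\[
g_i=\xi^i(g+h),\qquad \Phi_j=(f-b,g_0,\ldots,g_j),\qquad 0\le i,j\le s.
\]
The field \(\xi\) does not depend on \((b,h)\). Since \(s\le D\), we have \(\deg g_i\le D+iA\).

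At a point \(z\in U\), the polynomial \((\ell-\ell(z))^i\) has vanishing \(\xi\)-derivatives of orders less than \(i\), and its \(i\)th derivative is \(i!\,\sigma(z)^i\ne0\). Hence the affine map \((b,h)\mapsto\Phi_j(z)\) is onto. By the parametric form of Sard's theorem, for almost every \((b,h)\), zero is a regular value of \(\Phi_j\) restricted to \(L_i\cap U\), for all \(i\) and \(j\). Fix such a pair, small enough that the points of \(S\) persist as distinct solutions in \(U\). Define
\[
Z_j=\{\Phi_j=0\}\cap L_{s-j}\cap U\quad(0\le j\le s),
\qquad
\Gamma_j=\{\Phi_j=0\}\cap L_{s-j-1}\cap U\quad(0\le j<s).
\]
These sets are closed in \(U\). Each \(Z_j\) is discrete, each \(\Gamma_j\) is a smooth curve, and
\[
Z_j=\Gamma_j\cap L_{s-j},\qquad Z_{j+1}=\Gamma_j\cap\{g_{j+1}=0\}.
\]
Choose \(\varepsilon,\rho>0\) so that \(\Omega=\{|\sigma|>\varepsilon,\ \norm z^2<\rho\}\) contains at least \(|S|\) points of \(Z_0\). By Sard's theorem we may assume that, on every \(\Gamma_j\), the numbers \(\pm\varepsilon\) are regular values of \(\sigma\) and \(\rho\) is a regular value of \(\norm z^2\). The closure of \(\Omega\) is a compact subset of \(U\), so each \(Z_j\cap\Omega\) is finite.

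\paragraph{Factorization of the Jacobian.}
Fix \(0\le j<s\). Define a second vector field \(\eta\) and a polynomial \(\tau\) by
\[
\eta u=\det(\omega_1,\ldots,\omega_{s-j},df_1,\ldots,df_k,dg_0,\ldots,dg_{j-1},du),
\qquad \tau=\eta\ell.
\]
Then \(\deg\tau\le A_j\). At a point of \(\Gamma_j\), the first \(N-1\) covectors in this determinant annihilate \(\xi\), because \(dg_i(\xi)=g_{i+1}=0\) for \(i<j\). If they are independent, their common kernel is spanned by \(\xi\ne0\) and contains \(\eta\). If they are dependent, then \(\eta=0\). In both cases \(\eta\) is a multiple of \(\xi\), and applying both fields to \(\ell\) gives \(\sigma\eta=\tau\xi\). Thus
\begin{equation}
\label{eq:factor}
\sigma\cdot\eta g_j=\tau\cdot g_{j+1}\qquad\text{on }\Gamma_j.
\end{equation}
The tangent line of \(\Gamma_j\) is cut out by the \(N-1\) independent covectors
\[
\omega_1,\ldots,\omega_{s-j-1},\ df_1,\ldots,df_k,\ dg_0,\ldots,dg_j.
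\]
So \(\omega_{s-j}\) vanishes on this line exactly where \(\eta g_j=0\). By regularity, this does not happen on \(Z_j\). In particular, \eqref{eq:factor} shows that \(\tau\ne0\) on \(Z_j\).

\paragraph{Rolle's theorem.}
Choose \(\varepsilon'>0\) such that \(|\tau|>\varepsilon'\) on \(Z_j\cap\Omega\) and \(\pm\varepsilon'\) are regular values of \(\tau\) on \(\Gamma_j\). Let
\[
\Gamma'=\Gamma_j\cap\Omega\cap\{|\tau|>\varepsilon'\}.
\]
Its components are circles and open arcs. The function \(y_{s-j}-\psi_{s-j}(\theta)\) vanishes on \(\Gamma'\) exactly at \(Z_j\cap\Omega\). Its differential at these points is \(\omega_{s-j}\), so the zeros are simple. At consecutive zeros on an oriented component, \(\omega_{s-j}\) therefore takes opposite signs on the tangent vector, and it vanishes on that vector somewhere between them. By \eqref{eq:factor}, such a point belongs to \(Z_{j+1}\cap\Omega\). Consequently,
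\begin{equation}
\label{eq:step}
|Z_j\cap\Omega|\le|Z_{j+1}\cap\Omega|+\#\{\text{open arcs among the components of }\Gamma'\}.
\end{equation}

\paragraph{Counting the arcs.}
The set \(\Gamma'\) is relatively compact in \(\Gamma_j\). Each end of an arc thus converges to a point of \(\Gamma_j\) at which one of the five polynomials
\[
\sigma\pm\varepsilon,\qquad\tau\pm\varepsilon',\qquad\norm z^2-\rho
\]
vanishes. Call this polynomial \(e\). The zero is simple, so one of the two half-branches of \(\Gamma_j\) at that point lies outside \(\Gamma'\). Different ends therefore give different points. Such a point is a nondegenerate solution of the \((s-j-1)\)-system \((f-b,g_0,\ldots,g_j;e)\), which has type \((\Pi_jA_j,A_{j+1},A_j)\). Hence there are at most \(\frac52\mathcal N_{s-j-1}(\Pi_jA_j,A_{j+1},A_j)\) arcs.

Finally, \(Z_s\) consists of nondegenerate common zeros of \(N\) polynomials on \(\R^N\), so \(|Z_s|\le\Pi_s\) by B\'ezout's inequality. Summing \eqref{eq:step} over \(j\) proves the lemma.
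\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pfaff}]
We measure the size of a type by \(W=5A+4D\).

\paragraph{Growth of the degrees.}
Let \(c_j=9+(9j^2+j)/2\), a sequence that begins \(9,14,28,51\). These four values satisfy \(c_j\le9\lambda^j\). For \(j\ge3\) we have \(c_{j+1}-c_j=9j+5\le\frac45c_j\), so the inequality holds for all \(j\). Since \(A_j=(1+\binom j2)A+jD\) and \(0\le D\le A\),
\begin{equation}
\label{eq:growth}
5A_{j+1}+4A_j=c_j(A-D)+c_{j+1}D\le\lambda^{j+1}\bigl(5(A-D)+9D\bigr)=\lambda^{j+1}W.
\end{equation}
In particular, \(A_j\le\lambda^jW/5\). For integers \(i\ge1\) we also have \(D+iA\le iW/4\) and \(i\le\lambda^{i-1/2}\). It follows that
\begin{equation}
\label{eq:products}
\Pi_j\le\Pi\,(W/4)^j\lambda^{j^2/2},
\qquad
\Pi_jA_j\le\tfrac45\,\Pi\,(W/4)^{j+1}\lambda^{(j+1)^2/2}.
\end{equation}

\paragraph{Induction.}
We claim that \(\mathcal N_s(\Pi,A,D)\le\Pi W^s\lambda^{s^2/2}\) for every type. This holds for \(s=0\). Let \(s\ge1\) and \(t=j+1\le s\). The induction hypothesis, \eqref{eq:growth}, and \eqref{eq:products} give
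\[
\mathcal N_{s-t}(\Pi_jA_j,A_{j+1},A_j)
\le\Pi_jA_j\,(\lambda^tW)^{s-t}\lambda^{(s-t)^2/2}
\le\tfrac45\,4^{-t}\,\Pi W^s\lambda^{s^2/2}.
\]
The claim now follows from Lemma~\ref{lem:rolle} and \eqref{eq:products}, because \(4^{-s}+2\sum_{t\ge1}4^{-t}\le\frac14+\frac23<1\).

The system in the theorem is an \(m\)-system of type \((D_1\cdots D_d\Delta,\Delta,\Delta)\), for which \(W=9\Delta\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The case \(n=1\) is trivial, so let \(m=n-1\ge1\).

\paragraph{Critical equation.}
We use the ridgeline parametrization of Ray and Lindsay \cite{raylindsay}, as in \cite{nguyen}. Let \(q_i(\theta)\) be the logarithm of the ratio of the \(i\)th weighted component to the \(n\)th. It is a polynomial of degree at most two, and of degree at most one in the isotropic case. For \(y\in(0,\infty)^m\), set \(y_n=1\) and
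\[
\Theta(y)=\Bigl(\sum_{i=1}^ny_i\Sigma_i^{-1}\Bigr)^{-1}\sum_{i=1}^ny_i\Sigma_i^{-1}x_i.
\]
A point \(\theta\) is critical exactly when \(\theta=\Theta(e^{q(\theta)})\), where \(q=(q_1,\ldots,q_m)\) and the exponential acts coordinatewise. Hence \(q\) maps \(\Crit(F)\) bijectively onto the set of solutions \(t\in\R^m\) of
\begin{equation}
\label{eq:ridge}
t=q\bigl(\Theta(e^t)\bigr),
\end{equation}
with inverse \(t\mapsto\Theta(e^t)\).

In the isotropic case, multiply \eqref{eq:ridge} by \(\sum_iy_i>0\), where \(y=e^t\). This gives polynomial equations in \((t,e^t)\) of degree at most \(\beta=2\). In general, multiply by \(\det(\sum_iy_i\Sigma_i^{-1})^2>0\). By Cramer's rule, the degree is then at most \(\beta=2d+1\). Move all terms to one side, and let \(H(t)\) be the sum of the squares of the resulting \(m\) expressions. Then \(H\) and its directional derivatives are polynomials of degree at most \(2\beta\) in \((t,e^t)\).

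\paragraph{Passing to nondegenerate solutions.}
We follow Milnor's argument \cite{milnor}. The set \(\Crit(F)\) is finite \cite{wang,ar,okuno}, so the zeros of \(H\) are the centers of finitely many disjoint closed balls. Let \(\varepsilon>0\) be a regular value of \(H\) smaller than its minimum on their boundaries. The smooth hypersurface \(X=\{H=\varepsilon\}\) meets each ball in a nonempty compact subset of its interior.

Choose an orthonormal basis \(v_1,\ldots,v_m\) such that \(\pm v_1\) are regular values of the Gauss map \(\nabla H/\norm{\nabla H}\) of \(X\). Then every solution of
\begin{equation}
\label{eq:milnor}
H-\varepsilon=\partial_{v_2}H=\cdots=\partial_{v_m}H=0
\end{equation}
is nondegenerate. Each ball contains a solution, namely a maximizer of \(v_1\cdot t\) on the part of \(X\) in that ball.

\paragraph{Counting.}
Apply Theorem~\ref{thm:pfaff} to \eqref{eq:milnor} with the chain \(e^{t_1},\ldots,e^{t_m}\). Here \(\alpha=1\) and \(\Delta=m(2\beta+1)\), so
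\[
|\Crit(F)|\le(2\beta)^m\bigl(9m(2\beta+1)\bigr)^{m+1}\lambda^{m^2/2}
\le\bigl(18\beta(2\beta+1)n\bigr)^n\lambda^{n^2/2}.
\]
The constant \(18\beta(2\beta+1)\) equals \(180\) for \(\beta=2\), and is at most \(378d^2\) for \(\beta=2d+1\).
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

\lowerthm*

\paragraph{Outline of the proof.}
By nearly matching Gaussian moments, we make a mixture that is almost constant near the origin and has a ridge along a prescribed algebraic set. We then add distant components, whose tails act on the ridge as a positive exponential sum. For (i), the ridge has \(k\) sheets that are nearly parallel paraboloids, and the same distant components reproduce a given mixture in dimension \(d-1\) on every sheet. Thus one more dimension and \(O_d(k)\) more components multiply the number of modes by \(k\). For (ii), the ridge is a product of \(r\) parabolas, which we produce with only \(O(r^2)\) components.

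\subsection{Preliminaries on peaks and moment matching}

A \emph{positive exponential sum} with \(n\) terms is a function \(\sum_{i=1}^nb_ie^{x_i\cdot\theta}\) with all \(b_i>0\). The mixtures \eqref{eq:mixture} are exactly the products of such sums with \(e^{-\norm\theta^2/2}\).

\begin{definition}[Peak]
A peak of a continuous function \(f\) on \(\R^d\) is a nonempty compact set \(K\) with \(\max_Kf>\max_{\partial K}f\).
\end{definition}

A peak contains a local maximum, and it remains a peak when \(f\) is changed by a sufficiently small amount uniformly on \(K\). Conversely, the modes of a Gaussian mixture are finite in number, hence strict, so small balls around them are disjoint peaks.

Given positive integers \(a_1,\ldots,a_d\), the weighted degree of a monomial \(\theta^\gamma\) is \(\sum_ia_i\gamma_i\). We write \(T_\delta u=(\delta^{a_1}u_1,\ldots,\delta^{a_d}u_d)\).

\begin{definition}[Cost of a polynomial]
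A polynomial \(P\) on \(\R^d\) has cost at most \(n_0\) if there are weights \(a_i\), constants \(L,\kappa>0\), and positive exponential sums \(B_\delta\) with at most \(n_0\) terms such that, locally uniformly in \(u\) as \(\delta\downarrow0\),
\begin{equation}
\label{eq:cost}
e^{-\norm{T_\delta u}^2/2}B_\delta(T_\delta u)=1+\kappa\delta^LP(u)+o(\delta^L).
\end{equation}
\end{definition}

The next lemma adapts the standard convexity proof of Tchakaloff's cubature theorem \cite{tchakaloff}.

\begin{lemma}[Moment matching]
\label{lem:moments}
Let \(L\) be a positive integer, and let \(\mathcal A\) be the set of exponents of the monomials of weighted degree at most \(L\). Every linear combination \(P\) of these monomials has cost at most \(|\mathcal A|\).
\end{lemma}

\begin{proof}
For a smooth function \(f\), let \(Jf=(\partial^\gamma f(0))_{\gamma\in\mathcal A}\). Let \(C\) be the convex cone generated by the vectors \(Je^{x\cdot\theta}=(x^\gamma)_{\gamma\in\mathcal A}\), \(x\in\R^d\). For a standard normal vector \(Z\), we have \(Je^{\norm\theta^2/2}=(\E Z^\gamma)_{\gamma\in\mathcal A}\). This vector is interior to \(C\). Otherwise, separation would give a nonzero polynomial \(p\ge0\) with \(\E p(Z)\le0\). Hence a neighborhood of this vector lies in the cone generated by the points \(x\) of some finite set \(X\).

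The coefficients of \(P_\delta(\theta)=\delta^LP(T_\delta^{-1}\theta)\) are bounded for \(0<\delta\le1\). For a small fixed \(\kappa>0\), the vector \(J[e^{\norm\theta^2/2}(1+\kappa P_\delta)]\) therefore stays in that neighborhood. By Carath\'eodory's theorem, it equals \(JB_\delta\) for a positive exponential sum \(B_\delta\) with at most \(|\mathcal A|\) terms and exponents in \(X\). The coefficients of \(B_\delta\) are bounded, because their sum is \(1+\kappa P_\delta(0)\).

The difference \(B_\delta-e^{\norm\theta^2/2}(1+\kappa P_\delta)\) has no Taylor terms of weighted degree at most \(L\). Its derivatives up to order \(L+1\) are bounded on the unit ball, uniformly in \(\delta\). By Taylor's theorem, it is \(O(\delta^{L+1})\) at \(\theta=T_\delta u\) for bounded \(u\). This proves \eqref{eq:cost}.
\end{proof}

\begin{lemma}[Modes on a ridge]
\label{lem:ridge}
Let \(Q\) be a polynomial map on \(\R^d\) such that \(-\norm Q^2\) has cost at most \(n_0\). Let \(E\) be a positive exponential sum with at most \(n\) terms. Suppose that \(K_1,\ldots,K_p\) are disjoint compact sets, and that each \(K_i\) contains a zero \(z_i\) of \(Q\) with
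\[
E(z_i)>E(z)\qquad\text{for all }z\in\partial K_i\cap\{Q=0\}.
\]
Then \(\M(d,n_0+n)\ge p\).
\end{lemma}

\begin{proof}
The function \(\norm Q^2\) is bounded away from zero on the compact set \(\{z\in\partial K_i:E(z)\ge E(z_i)\}\). So for a small fixed \(c>0\), the function \(-\norm Q^2+cE\) is larger at \(z_i\) than anywhere on \(\partial K_i\), for every \(i\). Each \(K_i\) is thus a peak of this function. With the data in \eqref{eq:cost} for \(P=-\norm Q^2\), define
\[
F_\delta(\theta)=e^{-\norm\theta^2/2}\bigl(B_\delta(\theta)+c\kappa\delta^LE(T_\delta^{-1}\theta)\bigr).
\]
This is an isotropic mixture with at most \(n_0+n\) components, and
\[
\frac{F_\delta(T_\delta u)-1}{\kappa\delta^L}\longrightarrow-\norm{Q(u)}^2+cE(u)
\]
locally uniformly. For small \(\delta\), the sets \(T_\delta K_i\) are disjoint peaks of \(F_\delta\).
\end{proof}

We also need the classical sample space obtained from dual BCH codes \cite{abi}.

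\begin{lemma}[Four-wise independent signs]
\label{lem:signs}
If \(1\le r<2^h\), there is a list of \(4^h\) vectors in \(\{\pm1\}^r\) whose uniform distribution has the same moments up to order four as \(r\) independent uniform signs.
\end{lemma}

\begin{proof}
Choose distinct nonzero \(\zeta_1,\ldots,\zeta_r\in\mathbb F_{2^h}\). For \(a,b\in\mathbb F_{2^h}\), take the vector with coordinates \((-1)^{\operatorname{Tr}(a\zeta_j+b\zeta_j^3)}\). The product of the coordinates indexed by a set \(I\) has mean zero unless \(\sum_{I}\zeta_j=\sum_I\zeta_j^3=0\). The first sum is nonzero if \(|I|\) is \(1\) or \(2\). If the first sum vanishes on three elements \(x,y,z\), the second is \(xyz\ne0\). If it vanishes on four elements \(x,y,z,w\), the second is \((x+y)(y+z)(z+x)\ne0\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(i)}

\begin{proposition}[Copying the modes]
\label{prop:copy}
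For \(d\ge2\) and \(k,n\ge1\),
\[
\M\Bigl(d,\;n+(4k+1)\tbinom{d+3}4\Bigr)\ge k\,\M(d-1,n).
\]
\end{proposition}

\begin{proof}
Let \(G(v)=e^{-\norm v^2/2}S(v)\) be a mixture on \(\R^{d-1}\) with \(p=\M(d-1,n)\) disjoint peaks \(K_1,\ldots,K_p\), where \(S\) is a positive exponential sum with at most \(n\) terms. Hermite interpolation gives a univariate polynomial \(R\) of degree at most \(2k-1\) with \(R(l)=0\) and \(R'(l)=1\) for \(l=1,\ldots,k\). For \((u,v)\in\R\times\R^{d-1}\) and \(\varepsilon>0\), put
\[
Q(u,v)=R(u)+\frac\varepsilon2\norm v^2,\qquad E(u,v)=e^{u/\varepsilon}S(v).
\]
The sum \(E\) has at most \(n\) terms.

\paragraph{Cost of the ridge.}
Give \(u\) weight \(1\) and each coordinate of \(v\) weight \(k\). Every monomial of \(Q^2\) has weighted degree at most \(4k\). Any monomial of weighted degree at most \(4k\) has degree at most \(4k\) in \(u\) and at most \(4\) in \(v\). By Lemma~\ref{lem:moments}, the cost of \(-Q^2\) is at most \((4k+1)\binom{d+3}4\), for every \(\varepsilon\).

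\paragraph{Restriction to the sheets.}
Choose \(0<\rho<1/2\) such that \(R'>0\) on each interval \(I_l=[l-\rho,l+\rho]\). For small \(\varepsilon\), the zero set of \(Q\) in \(I_l\times K_i\) is a graph over \(K_i\),
\[
u=u_l(v)=l-\frac\varepsilon2\norm v^2+O(\varepsilon^2),
\]
with the error uniform in \(v\). This graph meets the boundary of \(I_l\times K_i\) only above \(\partial K_i\). Along it,
\[
e^{-l/\varepsilon}E(u_l(v),v)=(1+O(\varepsilon))\,G(v).
\]
Since \(K_i\) is a peak of \(G\), the \(kp\) disjoint sets \(I_l\times K_i\) satisfy the hypothesis of Lemma~\ref{lem:ridge} once \(\varepsilon\) is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let \(k=\lfloor n/(5d^5)\rfloor\), which we may assume is positive. Widely separated centers give \(\M(1,k)\ge k\). Applying Proposition~\ref{prop:copy} in dimensions \(2,\ldots,d\) produces \(k^d\) modes. The number of components is at most
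\[
k+(4k+1)\sum_{j=2}^d\binom{j+3}4\le5k\binom{d+4}5\le5kd^5\le n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

In high dimension, we replace Lemma~\ref{lem:moments} by an explicit construction. It is modeled on Gaussian cubature formulas that combine an orthogonal array with points on the coordinate axes \cite{victoir}.

\begin{lemma}[A product of parabolas]
\label{lem:parabolas}
The polynomial \(-\sum_{j=1}^r(v_j+u_j^2)^2\) on \(\R^r\times\R^r\) has cost at most \(4r^2+3r\).
\end{lemma}

\begin{proof}
Choose \(h\) with \(r<2^h\le2r\). Lemma~\ref{lem:signs} supplies a list of at most \(4r^2\) sign vectors \(\chi\). Let \(s=6/(7r+3)\), and let \(e_1,\ldots,e_r\) be the standard basis of \(\R^r\). Define a random vector \((U,V)\) by placing
\begin{itemize}[nosep]
\item total mass \((1-s)^2\) uniformly on the points \((\chi/\sqrt{1-s},\,0)\);
\item mass \(s^2\) on each of the \(2r\) points \((\pm e_j/\sqrt{2s},\,-e_j/(4s))\);
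\item mass \(s^2/3\) on each of the \(r\) points \((0,\,3e_j/(2s))\).
\end{itemize}
The total mass is \((1-s)^2+7rs^2/3=1\). Give each \(u_j\) weight \(1\) and each \(v_j\) weight \(2\). For \(i\ne j\), direct calculation gives
\begin{gather*}
\E U_j^2=(1-s)+s=1,\qquad\E U_i^2U_j^2=1,\qquad\E V_j=-\tfrac s2+\tfrac s2=0,\\
\E U_j^4=1+\tfrac12=\tfrac32,\qquad\E U_j^2V_j=-\tfrac14,\qquad\E V_j^2=\tfrac18+\tfrac34=\tfrac78.
\end{gather*}
All other moments of weighted degree between \(1\) and \(4\) vanish. Only those on the second line differ from the standard normal moments, which are \(3\), \(0\), and \(1\). Therefore \(B(u,v)=\E e^{U\cdot u+V\cdot v}\) satisfies
\[
B(u,v)=e^{(\norm u^2+\norm v^2)/2}-\frac1{16}\sum_{j=1}^r\bigl(u_j^4+2u_j^2v_j+v_j^2\bigr)+(\text{terms of weighted degree}\ge5).
\]
This gives \eqref{eq:cost} with \(B_\delta=B\), \(L=4\), and \(\kappa=1/16\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
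We may assume \(r\ge1\). Let \(k=\lfloor n/r-4r-3\rfloor\). Since \(r\le\sqrt n/3\) and \(n\ge36\),
\[
n/r-4r-3\ge\tfrac53\sqrt n-3\ge\sqrt n+1,
\]
so \(k\ge\sqrt n\). Using widely separated centers, choose a univariate positive exponential sum \(S\) with \(k\) terms such that \(G(t)=e^{-t^2}S(t)\) has \(k\) disjoint intervals \(I_1,\ldots,I_k\) as peaks. Put
\[
Q(u,v)=(v_j+u_j^2)_{j=1}^r,\qquad E(u,v)=\sum_{j=1}^re^{v_j}S(u_j).
\]
Then \(E\) has at most \(rk\) terms, and \(E=\sum_jG(u_j)\) on \(\{Q=0\}\).

Choose \(\rho>\max\{t^2:t\in\bigcup_lI_l\}\), and consider the \(k^r\) disjoint boxes \(I_{l_1}\times\cdots\times I_{l_r}\times[-\rho,\rho]^r\). A zero of \(Q\) on the boundary of such a box has some \(u_j\) at an endpoint of \(I_{l_j}\). The value of \(E\) there is smaller than at a zero of \(Q\) where every \(u_j\) maximizes \(G\) on \(I_{l_j}\). Lemmas~\ref{lem:ridge} and~\ref{lem:parabolas} now give
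\[
\M(d,n)\ge\M(2r,\,4r^2+3r+rk)\ge k^r\ge n^{r/2}.\qedhere
\]
\end{proof}

\section{Application: kernel density estimates with many modes}
\label{sec:kde}

For equal weights we dispense with the distant components and use the sign vectors alone.

\kdethm*

\begin{proof}
Take the \(n\) vectors \(\chi_i\in\{\pm1\}^d\) of Lemma~\ref{lem:signs}, and set \(x_i=a\chi_i\) with \(a=\sqrt{1+\delta^2}\). These points have equal norms, so the estimate is a constant multiple of
\[
F_\delta(\theta)=e^{-\norm\theta^2/2}\,\frac1n\sum_{i=1}^ne^{a\chi_i\cdot\theta}.
\]
The function \(t\mapsto\frac1n\sum_ie^{\chi_i\cdot t}\) agrees with \(\prod_j\cosh t_j\) to order four at the origin. Its logarithm is thus \(\norm t^2/2-\sum_jt_j^4/12+O(\norm t^5)\). Hence, locally uniformly as \(\delta\downarrow0\),
\[
\delta^{-4}\log F_\delta(\delta u/a)\longrightarrow\sum_{j=1}^d\Bigl(\frac{u_j^2}2-\frac{u_j^4}{12}\Bigr).
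\]
The limit has a strict local maximum at each point of \(\{\pm\sqrt3\}^d\). For small \(\delta\), the mixture \(F_\delta\) therefore has \(2^d\) disjoint peaks.
\end{proof}

Peaks are stable, so the same conclusion holds for an open set of datasets.

\section{Discussion}
\label{sec:discussion}

\paragraph{The exponent in fixed dimension.}
Let \(\mathcal F(d,t)\) be the largest number of nondegenerate real solutions of \(d\) equations in \(d\) variables, each a real linear combination of at most \(t\) exponentials of linear forms. Kushnirenko conjectured that \(\mathcal F(d,t)\le(t-1)^d\). Haas \cite{haas} disproved this, but as far as we know the weaker estimate \(\mathcal F(d,t)=O_d(t^d)\) is undecided for \(d\ge2\). Any improvement of the exponent in Theorem~\ref{thm:lower}(i) would refute it.

\begin{proposition}
\label{prop:fewnomial}
We have \(\M(d,n)\le\mathcal F(d,2n)\). In particular, if \(\mathcal F(d,t)=O_d(t^d)\), then \(\M(d,n)=\Theta_d(n^d)\).
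\end{proposition}

\begin{proof}
Let \(F\) have \(\M(d,n)\) modes. As in \cite{nguyen}, replace it by the mixture \(e^{c\cdot\theta}F(\theta)\), where \(-c\) is a small regular value of \(\nabla\log F\). The peaks persist, and all critical points become nondegenerate. If the new mixture is \(e^{-\norm\theta^2/2}\sum_ib_ie^{x_i\cdot\theta}\), its critical points are nondegenerate solutions of
\[
\sum_ib_i(x_{ij}-\theta_j)e^{x_i\cdot\theta}=0,\qquad j=1,\ldots,d.
\]
They persist when the coefficient \(x_{ij}-\theta_j\) is replaced by \(x_{ij}-(e^{\varepsilon\theta_j}-1)/\varepsilon\) with \(\varepsilon\) small. Each equation then has at most \(2n\) terms.
\end{proof}

\paragraph{The square root in high dimension.}
The constructions for Theorems~\ref{thm:lower}(ii) and~\ref{thm:kde} split a degenerate mode whose Hessian has a kernel of dimension proportional to \(\sqrt n\). Up to a constant factor, no larger kernel is possible. The argument resembles the known obstruction to Euclidean subspaces of \(\ell_4^n\) \cite{flm}.

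\begin{proposition}
At a mode of an \(n\)-component isotropic mixture, the kernel of the Hessian has dimension at most \(\sqrt{3n}\).
\end{proposition}

\begin{proof}
Move the mode to the origin and normalize so that \(F(\theta)=e^{-\norm\theta^2/2}\sum_ip_ie^{x_i\cdot\theta}\) with \(\sum_ip_i=1\). For \(v\) in the kernel, \(\sum_ip_i(x_i\cdot v)=0\) and \(\sum_ip_i(x_i\cdot v)^2=\norm v^2\). Since \(F(tv)\le1\) for small \(t\), the third moment vanishes and \(\sum_ip_i(x_i\cdot v)^4\le3\norm v^4\). Let \(\bar x_i\) be the orthogonal projection of \(x_i\) onto the kernel. Taking \(v=\bar x_i\) gives \(p_i\norm{\bar x_i}^4\le3\). The dimension of the kernel is therefore \(\sum_ip_i\norm{\bar x_i}^2\le\sum_i\sqrt{3p_i}\le\sqrt{3n}\).
\end{proof}

This proposition limits our method, but it does not bound the number of modes.

\paragraph{Consequences for fewnomials.}
Theorem~\ref{thm:pfaff} also applies to \(d\) polynomial equations in \(d\) variables with \(m+1\) monomials in total. After dividing by one monomial and passing to logarithmic coordinates, it bounds the number of nondegenerate positive solutions by \((9(d+m))^{m+1}(9/5)^{m^2/2}\). For fixed \(d\ge2\) and large \(m\), this is smaller than the bound \(\frac32\,2^{\binom{m-d}2}d^{m-d}\) of \cite{ww}.

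\paragraph{Open problems.}
We have not optimized the base \(9/5\), and a subquadratic exponent appears to need a different argument. The lower bounds suggest the following.

\begin{question}
Is \(\M(d,n)=\Theta_d(n^d)\) for each fixed \(d\)? Is \(\sup_d\log\M(d,n)=\Theta(\sqrt n\log n)\)?
\end{question}

\end{document}
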